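\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Extreme multistability without parameter matching\\ in a system of two coupled R\"ossler oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that extreme multistability needs neither matched components nor a conserved quantity. In the coupled R\"ossler circuit where it was first observed, the coexisting states are only neutrally stable and drift under mismatch. We replace the conserved quantity by a polynomial memory whose exponentially stable states accumulate at every value of that quantity. Coupling the oscillators through such a memory gives a quadratic system that, \emph{for all positive values of all its gains}, has infinitely many asymptotically stable attractors reproducing each attractor of the perfectly matched circuit, chaotic ones included. The core of the memory has four variables and seven terms, and always has infinitely many stable limit cycles in a bounded region. Our results are analytical.
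\end{abstract}

\maketitle

A dissipative nonlinear system often has several attractors at one setting of its parameters, so that its final state depends on how it is started \cite{feudel}. The case of infinitely many is called extreme multistability. Sun {\it et al.} \cite{sun} found it in coupled Lorenz systems, Ngonghala {\it et al.} \cite{ngonghala} analyzed it in a chemical model, and Hens {\it et al.} \cite{hens12} gave a general way to design the coupling. Patel {\it et al.} \cite{patel} then observed it in an analog circuit of two R\"ossler oscillators.

These constructions rest on a conserved quantity $K$, which acts as a parameter set by the initial conditions \cite{sprottli}. Each state is neutrally stable to changes of $K$, and its basin has zero volume. Conservation also depends on exact cancellations. Patel {\it et al.} had to match their components closely, and a detuned resistor made their circuit drift from one state to another. Hens, Dana and Feudel \cite{hens15} later allowed nonidentical oscillators, but their controllers contain the exact value of the mismatch and their states remain neutral. Memristor circuits likewise owe their continua of states to invariants of motion \cite{corinto}.

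Other mechanisms give infinitely many isolated attractors. The standard megastable oscillators use periodic nonlinearities and an unbounded range of amplitudes \cite{mega}. Infinite families occur near heteroclinic cycles in particular parameter regimes \cite{chawanya,ashwin}, and Bobie\'nski and \.Zo{\l}\k{a}dek \cite{bz} obtained infinitely many limit cycles from a small polynomial perturbation of a system with a Hamiltonian invariant plane. The Newhouse phenomenon \cite{newhouse} can persist over open sets of parameters in generic or dense classes of smooth families \cite{berger,mints}, but those theorems supply no explicit equations. To our knowledge, no polynomial system was known to have infinitely many attractors whatever the magnitudes of its coefficients. In this Letter we construct such systems and use them to remove the matching requirement from the coupled R\"ossler circuit.

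Our starting point is the model of Ref.~\cite{patel},
\begin{subequations}\label{ros}
\begin{align}
\dot x_1&=-y_1-z_1,\label{ra}\\
\dot y_1&=x_2+ay_2+\alpha(x_2-x_1),\label{rb}\\
\dot z_1&=b+2x_2z_2-cz_1,\\
\dot x_2&=x_1-x_2-y_1-z_1,\\
\dot y_2&=x_2+ay_2,\label{re}\\
\dot z_2&=b+2x_2z_2-cz_2,\label{rf}
\end{align}
\end{subequations}
with $\alpha,a,b,c>0$. The errors $e=(x_1-x_2,\,y_1-y_2,\,z_1-z_2)$ obey $\dot e_1=-e_1$, $\dot e_2=-\alpha e_1$ and $\dot e_3=-ce_3$. Hence $e\to(0,K,0)$ for some $K$, and the limiting motion is
\begin{equation}\label{red}
\dot x_2=-y_2-z_2-K,\qquad \dot y_2=x_2+ay_2,\qquad \dot z_2=b+2x_2z_2-cz_2 .
\end{equation}

This family of states is fragile. The detuning used in \cite{patel} adds a term $\alpha\delta x_2$ to \eqref{rb}, and so to $\dot e_2$. Consider a bounded trajectory with $\delta\ne0$. The time average of $x_2$ must tend to zero. By \eqref{re} and \eqref{ra}, so must the averages of $y_2$ and $e_2+z_2$. Variation of constants in \eqref{rf} shows that $z_2$ eventually exceeds a positive constant. Averaging $\dot z_2/z_2$ then shows that $b/z_2$ has mean $c$, and Jensen's inequality gives
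\[
\limsup_{t\to\infty}\frac1t\int_0^te_2\,dt'\le-\frac bc .
\]
An arbitrarily small detuning therefore removes every state with $K>-b/c$, including the ordinary R\"ossler attractor at $K=0$.

We instead store $K$ in a dynamical memory. To store $m\ge1$ numbers $\mathbf K=(K_1,\dots,K_m)$, set $p=6m-2$. We also allow $m=0$, with $p=2$. Put $l_0=1$ and $l_j=p+1-2j$ for $1\le j\le m$; all the $l_j$ are odd. The memory is
\begin{subequations}\label{mem}
\begin{align}
\dot q&=*\,s,\\
\dot s&=-*q^{2p+1}+*\,s^4v_0,\label{ms}\\
\dot u_j&=-*q^{l_j}v_j-*\,s^2u_j+*\,s^2 &&(0\le j\le m),\\
\dot v_j&=*\,q^{l_j}u_j &&(0\le j\le m),\\
\dot K_j&=*\,s^3v_j-*\,q^{3p+4}K_j &&(1\le j\le m).\label{mK}
\end{align}
\end{subequations}
Each $*$ is a \emph{gain}: an arbitrary positive constant, chosen independently at each occurrence. For $m=0$ this is the seven-term system
\begin{equation}\label{core}
\dot q=k_1s,\quad \dot s=-k_2q^5+k_3s^4v,\quad
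\dot u=-k_4qv-k_5s^2u+k_6s^2,\quad \dot v=k_7qu .
\end{equation}
The memory is connected to the oscillators by replacing \eqref{rb} with
\begin{equation}\label{pin}
\dot y_1=x_2+ay_2+\alpha(x_2-x_1)+(y_2-y_1+K_1).
\end{equation}
After like terms are collected, the six oscillator equations contain two products $x_2z_2$, the term $K_1$, and sixteen constant or linear terms. We define the \emph{untuned circuit} by giving these nineteen terms arbitrary gains, keeping their signs, and placing beside each of the sixteen a parallel term $*K_j$ times the same monomial, $j=2,\dots,17$. It uses a memory with $m=17$.

From here on, an attractor is a nonempty compact invariant set that is Lyapunov stable and attracts a neighborhood in the full state space. We prove the following for \emph{every} choice of the gains.

(i) \emph{The memory has exponentially stable limit cycles $\Gamma_n$, $n\ge n_0$, on which $q$ has amplitude of order $n^{-1/(p-1)}$. For each $\mathbf K^*\in\mathbb R^m$, a subsequence shrinks to the point where $\mathbf K=\mathbf K^*$ and the other variables vanish. If all variables except $q$ start at zero, the fraction of values $q(0)\in(0,q_0)$ that lead to one of the $\Gamma_n$ tends to one as $q_0\to0$.}

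(ii) \emph{If arbitrary continuous disturbances of small size $d$, depending on time and state, are added to \eqref{core}, then at least ${\rm const}\times d^{-1/13}$ disjoint regions still trap trajectories for all time.}

(iii) \emph{Let the memory drive a smooth system $\dot X=F(X,\mathbf K)$. Let $\Lambda$ be an attractor of $F(\cdot,\mathbf K^*)$ and $U$ a neighborhood of $\Lambda$. Then the combined system has infinitely many disjoint attractors in a bounded region, on which $X\in U$ and $\mathbf K$ is as close to $\mathbf K^*$ as desired. This remains true after any sufficiently small smooth perturbation of $F$. There is also a memory of degree two, again with arbitrary gains, for which these statements hold.}

(iv) \emph{Let $\Lambda$ be an attractor of \eqref{red} for any $a,b,c>0$ and any $K$, placed on the manifold $e=(0,K,0)$. The untuned circuit has infinitely many disjoint attractors in a bounded region on which the oscillator variables stay within any prescribed distance of $\Lambda$, up to a fixed rescaling of $x_2$ and $z_1$. For sufficiently small mismatch of any form in the six oscillator equations, $m=1$ suffices, without parallel terms or rescaling. If $\Lambda$ contains a horseshoe, these attractors can all be taken chaotic, in the sense that each realizes every sequence of two symbols.}

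The mechanism is interference. The oscillator $(q,s)$ sweeps the frequency of the resonator $(u_0,v_0)$ through zero twice per turn. The two resulting excitations differ by a phase that diverges as the amplitude of $q$ decreases, so they cancel at infinitely many amplitudes. Near each of these, the feedback $s^4v_0$ restores the cancellation. Changing the gains moves these amplitudes but cannot remove them. Amplitude locking by a swept resonator is known from optomechanics \cite{marquardt}. The new feature of \eqref{mem} is that powers of the amplitude supply every small parameter needed, so that none has to be built into the gains. The other resonators convert the locked amplitude into the values $K_j$.

We begin the proof of (i) with an exact change of variables. Positive rescalings of $q,s,u_j,v_j$ bring the first two gains in \eqref{mem} to one and give resonator $j$ the form
\[
\frac{d}{dt}(u_j+iv_j)=i\omega_jq^{l_j}(u_j+iv_j)+\lambda_js^2(1-u_j).
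\]
Call the remaining gains $\kappa$ in \eqref{ms} and $\mu_j,\nu_j$ in \eqref{mK}. Let $C(\theta),S(\theta)$ be Lyapunov's generalized trigonometric functions, defined by $C'=S$, $S'=-C^{2p+1}$, $C(0)=1$ and $S(0)=0$. They satisfy $C^{2p+2}+(p+1)S^2=1$, have a period $T$, and change sign under a shift by $T/2$. The function $C$ is even. Its only zeros in a period are $\pm T/4$, where $S=\mp\sigma$ with $\sigma=(p+1)^{-1/2}$. Writing $q=rC(\theta)$ and $s=r^{p+1}S(\theta)$ gives
\[
\dot r=\kappa r^{3p+4}S^5v_0,\qquad \dot\theta=r^pD,\qquad D=1-\kappa r^{2p+3}CS^4v_0 .
\]
Define
\[
\Phi_j=\int_0^\theta C^{l_j}d\theta',\qquad A_j=\omega_jr^{l_j-p},\qquad u_j+iv_j=e^{iA_j\Phi_j}\zeta_j .
\]
The function $\Phi_j$ is odd and changes sign under a shift by $T/2$. Its maximum is $\phi_j=\Phi_j(T/4)>0$. For small $r$ we use $\theta$ as time and obtain
\begin{subequations}\label{th}
\begin{align}
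DA_0'&=-(p-1)\kappa\omega_0\,r^{p+4}S^5v_0,\\
D\zeta_j'&=\lambda_jr^{p+2}S^2\Big(e^{-iA_j\Phi_j}-\tfrac12\zeta_j-\tfrac12e^{-2iA_j\Phi_j}\bar\zeta_j\Big)\notag\\
&\quad+i\kappa\omega_jr^{p+3+l_j}S^4\big[C^{l_j+1}+(p-l_j)S\Phi_j\big]v_0\zeta_j,\label{thz}\\
DK_j'&=\mu_jr^{2p+3}S^3v_j-\nu_jr^{2p+4}C^{3p+4}K_j .\label{thK}
\end{align}
\end{subequations}

Let $\langle\cdot\rangle$ denote the mean over $\theta$. The only stationary points of $\Phi_j$ are $\pm T/4$, and
$\Phi_j(T/4+t)=\phi_j-\gamma_j\sigma^{l_j}t^{l_j+1}+\cdots$ with $\gamma_j=1/(l_j+1)$. For smooth periodic $f$, the stationary phase formula \cite{erdelyi} therefore gives
\begin{equation}\label{sp}
\langle fe^{iA\Phi_j}\rangle=B_jA^{-\gamma_j}\big[f(T/4)e^{i\chi_j}+f(-T/4)e^{-i\chi_j}+o(1)\big],
\qquad \chi_j=\phi_jA-\frac{\pi\gamma_j}2,
\end{equation}
as $A\to\infty$. Here $B_j>0$ is a constant, and the error is uniform over compact families of $f$. Absorbing a factor into $f$ shows that \eqref{sp} also holds after a bounded complex shift of $A$.

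Put $k=5$ for $j=0$ and $k=3$ for $j\ge1$. The half-period symmetry gives $\langle S^2\sin A\Phi_j\rangle=\langle S^k\cos A\Phi_j\rangle=0$. By \eqref{sp}, the other two means are
\begin{subequations}\label{PQ}
\begin{align}
P_j(A)&=\langle S^2\cos A\Phi_j\rangle=2B_j\sigma^2A^{-\gamma_j}[\cos\chi_j+o(1)],\\
Q_j(A)&=\langle S^k\sin A\Phi_j\rangle=-2B_j\sigma^kA^{-\gamma_j}[\sin\chi_j+o(1)].
\end{align}
\end{subequations}
We write $P_*=\langle S^2\rangle>0$.

The equations for $(A_0,\zeta_0)$ are closed, and we treat them first. For large $n$ define
\[
A^{(n)}=\frac{(n+3/4)\pi}{\phi_0}=\omega_0\rho_n^{\,1-p},\qquad \psi=\phi_0\big(A_0-A^{(n)}\big),
\]
so that $\chi_0=(n+\frac12)\pi+\psi$. Abbreviate $\rho=\rho_n$, $\epsilon=\rho^{p+2}$ and $h=(A^{(n)})^{-1/2}$, and note that $\epsilon=O(\rho^3h^2)$. All estimates below refer to $n\to\infty$ at fixed gains.

Suppose that $\psi$ and $\zeta_0/h$ are bounded at $\theta=0$. During one turn $\zeta_0$ changes by $O(\epsilon)$ and $A_0$ by $O(\epsilon\rho^2h)$, while $r/\rho$ and $D$ are $1+O(h^2)$. The last term of \eqref{thz} is $O(\epsilon\rho^2h^2)$, and $P_0(2A_0)\bar\zeta_0=O(h^2)$. Integrating \eqref{th} over the turn, and marking final values by a tilde, we find
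\begin{align*}
\tilde\zeta_0&=\zeta_0+T\lambda_0\epsilon\,\big[P_0(A_0)-\tfrac12P_*\zeta_0+O(h^2)\big],\\
\tilde A_0&=A_0-T(p-1)\kappa\omega_0\,\epsilon\rho^2\big[Q_0(A_0)\,{\rm Re}\,\zeta_0+o(h^2)\big].
\end{align*}
Set $\zeta_0=(-1)^{n+1}(4B_0\sigma^2/P_*)\,hw$. By \eqref{PQ}, the return map becomes
\begin{equation}\label{map}
\tilde w=w+\epsilon_1[\sin\psi-w+o(1)],\qquad
\tilde\psi=\psi-\epsilon_2[\cos\psi\;{\rm Re}\,w+o(1)].
\end{equation}
Here $\epsilon_1$ and $\epsilon_2$ are positive constants times $\rho^{p+2}$ and $\rho^{2p+3}$, respectively. The gains enter the leading terms only through these two constants.

The same estimates hold when $\psi$, ${\rm Re}\,w$ and ${\rm Im}\,w$ range over a fixed complex ball. Indeed, \eqref{th} is analytic in these variables and the exponentials remain bounded. By Cauchy's inequality, the $o(1)$ terms in \eqref{map} also have $o(1)$ first derivatives. Put $\xi=w-\sin\psi$. Since $\epsilon_2=o(\epsilon_1)$, we obtain
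\begin{equation}\label{map2}
\tilde\xi=\xi-\epsilon_1[\xi+o(1)],\qquad
\tilde\psi=\psi-\epsilon_2[\cos\psi\,(\sin\psi+{\rm Re}\,\xi)+o(1)],
\end{equation}
again with errors small in $C^1$.

Consider the box $|\xi|\le\frac1{10}$, $|\psi|\le\frac12$, which is a ball for the norm $\max(5|\xi|,|\psi|)$. On it, $\cos2\psi-\sin\psi\,{\rm Re}\,\xi>0.49$. Hence, for large $n$,
\[
0<\partial\tilde\psi/\partial\psi\le1-0.48\,\epsilon_2,\qquad |\partial\tilde\psi/\partial\xi|\le1.1\,\epsilon_2 .
\]
In this norm $\tilde\psi$ has Lipschitz constant at most $1-\epsilon_2/4$, and $5\tilde\xi$ has Lipschitz constant at most $1-\epsilon_1/2$. At the center of the box they equal $o(\epsilon_2)$ and $o(\epsilon_1)$. The return map is thus a contraction of the box into its interior, with margins of order $\epsilon_1$ in $\xi$ and $\epsilon_2$ in $\psi$. Its fixed point gives an exponentially stable limit cycle of amplitude asymptotic to $\rho_n$. Successive windows are a distance $\pi$ apart in $\psi$, so these cycles are distinct.

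Equation \eqref{map2} also locates the basins. Fix $\eta>0$ and start with $w=0$ and $|\psi|\le\pi/2-\eta$. After $O(1/\epsilon_1)$ turns we have $|\xi|\le\frac1{10}$, while $\psi$ has moved by only $o(1)$. The bound on $\xi$ then persists. Because $\sin\frac12>\frac1{10}$, $|\psi|$ decreases by at least a fixed multiple of $\epsilon_2$ per turn until the box is reached. The captured fraction of the $n$th window is asymptotically at least $1-2\eta/\pi$, whether measured in $\psi$ or in $q(0)$. As $\eta$ is arbitrary, this proves (i) for $m=0$.

Now let $1\le j\le m$, so that $p\ge2m+2$, and keep $(\xi,\psi)$ in its box. Then $r/\rho=1+O(\rho^{p-1})$, and $A_j$ stays within $O(\rho^{p-2j})=O(\rho^2)$ of $\hat A_j=\omega_j\rho^{1-2j}$. For bounded $\zeta_j$, integration of \eqref{thz} gives
\[
\tilde\zeta_j=\zeta_j+T\lambda_j\epsilon\big[P_j(\hat A_j)-\tfrac12P_*\zeta_j-\tfrac12P_j(2\hat A_j)\bar\zeta_j+O(\rho^2)\big].
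\]
The leading part of the bracket vanishes at the real number
\[
Z_j=\frac{2P_j(\hat A_j)}{P_*+P_j(2\hat A_j)},
\]
which tends to zero. Since $P_j(2\hat A_j)\to0$,
\[
|\tilde\zeta_j-Z_j|\le(1-T\lambda_jP_*\epsilon/4)\,|\zeta_j-Z_j|+O(\epsilon\rho^2).
\]
The disk $|\zeta_j-Z_j|\le\rho^{3/2}$ is therefore mapped into itself with a margin of order $\epsilon\rho^{3/2}$.

Over the fixed point of \eqref{map2}, the return map of $\zeta_j$ is real affine. It sends a disk into its interior, so it is a contraction. The return map of $K_j$ is affine with slope $\exp(-\nu_j\oint q^{3p+4}dt)\in(0,1)$, because $3p+4$ is even. The full Jacobian is block triangular, so the cycle extends to an exponentially stable cycle $\Gamma_n$ of \eqref{mem}. The added variables obey linear equations, and they converge to $\Gamma_n$ from any initial values once $(A_0,\zeta_0)$ does.

It remains to find the values of $\mathbf K$ on these cycles. Starting in the disk, $v_j=Z_j\sin\hat A_j\Phi_j+O(\rho^{3/2})$ throughout the turn. For bounded $K_j$, Eq.~\eqref{thK} gives
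\begin{equation}\label{Kmap}
\tilde K_j=K_j+T\nu_j\langle C^{3p+4}\rangle\rho^{2p+4}\big[G_j(1/\rho)-K_j+O(\rho^{1/2})\big],
\qquad G_j(R)=\frac{\mu_jR\,Q_jZ_j}{\nu_j\langle C^{3p+4}\rangle},
\end{equation}
where $Q_j$ and $Z_j$ are evaluated at $\hat A_j=\omega_jR^{2j-1}$. Along any subsequence with $G_j(1/\rho_n)$ bounded, the interval $|K_j-G_j|\le\rho^{1/4}$ is mapped into itself with a margin of order $\rho^{2p+17/4}$. By \eqref{PQ},
\begin{equation}\label{G}
G_j(R)=-b_jR^{\beta_j}[\sin2\chi_j+o(1)],\qquad b_j>0,\qquad \beta_j=\frac{p+4-6j}{p+2-2j}>0 .
\end{equation}
Also $dG_j/dR=O(R^{2j-1})$, because $P_j$, $Q_j$ and their derivatives are bounded.

Each $G_j$ thus oscillates with growing amplitude, and faster than its predecessor. Fix $\mathbf K^*$ and a large $R_0$. Since $d\chi_j/dR$ is proportional to $R^{2j-2}$, Eq.~\eqref{G} and the intermediate value theorem let us choose $R_1,\dots,R_m$ in turn with
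\[
G_j(R_j)=K_j^*,\qquad |R_j-R_{j-1}|=O(R_0^{2-2j}).
\]
Near $R_0$ the numbers $1/\rho_n$ have spacing $O(R_0^{2-p})=O(R_0^{-2m})$. Take the one nearest to $R_m$. Then $|1/\rho_n-R_j|=O(R_0^{-2j})$ for every $j$, and the derivative bound yields
\[
G_j(1/\rho_n)=K_j^*+O(1/R_0),\qquad j=1,\dots,m .
\]
Letting $R_0\to\infty$ gives the required subsequence and completes the proof of (i).

We now add disturbances, working along this subsequence. Let $\mathcal B_n$ be the product, in the section $\theta=0$, of the box, disks and intervals found above. Trajectories starting there remain well inside the region
\[
\mathcal U_n=\{|\psi|\le1,\ |w|\le1,\ |\zeta_j|\le1\ (j\ge1),\ |\mathbf K-\mathbf K^*|\le1\},
\]
and these regions are pairwise disjoint. Add to \eqref{mem} terms bounded by $d$ on $\mathcal U_n$. Terms $f_q$ and $f_s$ in the first two equations add
\[
C^{2p+1}f_q+r^{-p}Sf_s\ \text{ to }\dot r,\qquad (p+1)r^{-1}Sf_q-r^{-p-1}Cf_s\ \text{ to }\dot\theta .
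\]
They therefore change $r'/r$ and $D$ by $O(d\rho^{-2p-1})$. The other disturbances contribute $O(d\rho^{-p})$ per unit of $\theta$. Since $A_j=O(\rho^{1-p})$, each of $A_0'$, $\zeta_j'$ and $K_j'$ changes by $O(d\rho^{-3p})$. The Lipschitz constants of \eqref{th} are bounded uniformly in $n$, so Gronwall's inequality gives the same bound for the displacement of the return point.

This displacement is smaller than all our margins if
\begin{equation}\label{tol}
d\le\rho_n^{\,5p+5}
\end{equation}
and $n$ is large. Every disturbed trajectory from $\mathcal B_n$ then stays in $\mathcal U_n$ and returns to the interior of $\mathcal B_n$ after each turn. For \eqref{core} the smallest margin is of order $\rho^7$, so it is enough that $d$ be below a small multiple of $\rho_n^{13}$. Since $\rho_n$ is then of order $1/n$, this proves (ii).

To prove (iii), we use the converse Lyapunov theorem: an attractor of a smooth flow has a smooth Lyapunov function, vanishing on it, with strictly negative derivative at all other nearby points \cite{wilson}. A small sublevel set gives a compact neighborhood $W\subset U$ of $\Lambda$ on whose boundary $F(\cdot,\mathbf K^*)$ points strictly inward. Every uniformly close field also points inward. On trajectories from $\mathcal B_n$, $\mathbf K$ tends uniformly to $\mathbf K^*$ as $n\to\infty$. The return map therefore sends $\mathcal B_n\times W$ into its interior for all large $n$ in the subsequence. The trajectories through the intersection of its forward images form an attractor, and different $n$ give disjoint attractors. The permitted perturbation of $F$ depends on $W$ and does not shrink with $n$.

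We obtain the quadratic memory by forming each monomial with a chain of two-input multipliers of finite response time. This follows the quasi-steady-state reduction of reaction order used in chemical kinetics \cite{wilhelm}. Here the whole memory must also be slowed down, so that the lag stays below \eqref{tol} for infinitely many $n$.

Write $\mathbf x$ for the variables of \eqref{mem}. Factor each monomial of degree at least two as $M=\mathrm x_iM'$, continuing down to degree one. Set $Y_{\mathrm x_i}=\mathrm x_i$ and introduce new variables by
\begin{subequations}\label{quad}
\begin{align}
\dot Y_M&=*\,\mathrm x_iY_{M'}-*\,Y_M,\\
\dot g_1&=*\,q^2+*\,s^2-*\,g_1,\\
\dot g_{\ell+1}&=*\,g_\ell^2-*\,g_{\ell+1}\qquad(1\le\ell<L),
\end{align}
\end{subequations}
where $2^L>5p+5$. Replace each term $\pm*M$ of \eqref{mem} by $\pm*g_LY_M$. All the equations now have degree two.

For frozen $\mathbf x$, the steady value of $Y_M$ is $c_MM(\mathbf x)$ with a constant $c_M>0$. Substituting these values gives $g_L$ times a system of the form \eqref{mem}, with new positive gains. Take $\rho_n$, $\mathcal B_n$ and $\mathcal U_n$ for that system. While $\mathbf x\in\mathcal U_n$, the input to $g_1$ is $O(\rho^2)$ and has a positive lower bound. By induction, the $g_\ell$ have a strictly forward invariant box with positive lower bounds and upper bounds $O(\rho^{2^\ell})$. The lags $\Delta_M=Y_M-c_MM$ vanish in degree one and otherwise satisfy
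\[
\dot\Delta_M=-*\Delta_M+*\,\mathrm x_i\Delta_{M'}-c_M\dot M .
\]
As long as all $|\Delta_M|\le1$, we have $\dot M=O(g_L)=O(\rho^{2^L})$. Induction on the degree gives constants $C_M$, independent of $n$, for which the box $|\Delta_M|\le C_M\rho^{2^L}$ is also strictly forward invariant when $n$ is large.

Inside these boxes, and in the time $\int g_L\,dt$, the vector $\mathbf x$ obeys \eqref{mem} with a disturbance of size $O(\rho^{2^L})$. This satisfies \eqref{tol}, so a trajectory from $\mathcal B_n$ cannot leave $\mathcal U_n$, and all the bounds persist. The return map sends the product of $\mathcal B_n$, the two boxes and $W$ into its interior. This completes the proof of (iii).

We return to the R\"ossler oscillators to prove (iv). With \eqref{pin}, nominal gains and constant $K_1=K$, the errors obey
\begin{equation}\label{err}
\dot e_1=-e_1,\qquad \dot e_2=-\alpha e_1-(e_2-K),\qquad \dot e_3=-ce_3 .
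\end{equation}
This linear system is exponentially stable, so $(0,K,0)$ lies in arbitrarily small strictly invariant ellipsoids. The second oscillator obeys \eqref{red} up to terms proportional to $e-(0,K,0)$. Take a trapping neighborhood of $\Lambda$ for \eqref{red} and multiply it by a small enough ellipsoid. The product serves as the set $W$ above, and (iii) gives the statement for $m=1$.

In the untuned circuit, let $k$ and $k'$ be the gains of $x_2z_2$ in $\dot z_1$ and $\dot z_2$. In terms of $(k'/2)x_2$ and $(k'/k)z_1$, both gains equal $2$. Each of the other seventeen coefficients is a nonconstant affine function of its own $K_j$. Hence some $\mathbf K^*\in\mathbb R^{17}$ gives all of them their nominal values, and (iii) applies again. The circuit needs no knowledge of this $\mathbf K^*$, because the states of the memory accumulate at every point of $\mathbb R^{17}$. One fixed circuit therefore reproduces the attractors for all values of $K$ at once.

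Suppose finally that $\Lambda$ contains a horseshoe. Then a Poincar\'e section of \eqref{red} contains two disjoint rectangles, inside the trapping neighborhood, each of which is stretched across both by a fixed iterate of the return map. In other words, every path crossing one rectangle from end to end has subpaths whose images cross each of the two. This property is expressed by strict inequalities. It survives multiplication of the rectangles by a small invariant ellipsoid of \eqref{err}. It then survives uniformly small time-dependent changes of the vector field, if the starting time is allowed to vary continuously along the path.

Fix a trapped trajectory of the memory with $n$ large. Nested subpaths give a trajectory of the oscillators that visits the two rectangles in any prescribed order. Choose an order containing every finite word infinitely often. The limit set of the resulting trajectory lies in the $n$th attractor and, by compactness, realizes every two-sided sequence. This proves (iv).

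The horseshoe hypothesis is met at the classical parameters. For $K=0$, $a=0.2$, $b=0.1$ and $c=5.7$, doubling the variables turns \eqref{red} into
\[
\dot x=-y-z,\qquad \dot y=x+0.2y,\qquad \dot z=0.2+z(x-5.7).
\]
Walawska and Wilczak \cite{ww} proved by validated computation that this system has an attractor containing a uniformly hyperbolic chaotic set; see also \cite{capd}. Thus the untuned circuit has infinitely many coexisting chaotic attractors for all positive gains. They reproduce the $K=0$ state, which any detuning $\delta\ne0$ removes from \eqref{ros}.

In summary, the signs and placement of the terms in a polynomial system can by themselves force extreme multistability. The neutral states of the matched R\"ossler circuit are replaced by attractors with open basins, and the errors in the gains may be unknown and arbitrarily large. No conserved quantity is hidden in \eqref{mem}, since an analytic one would be constant on the open basin of $\Gamma_n$ and hence everywhere. Degree two is the lowest possible, because an affine system has at most one attractor. A planar polynomial system has only finitely many limit cycles \cite{finite}, so the dimension of \eqref{core} exceeds the minimum by at most one. We do not know whether three variables suffice for all positive gains.

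The construction has costs. It adds seven variables to the R\"ossler pair when $m=1$, and many more in the quadratic untuned circuit. Offsets or leakage inside the memory are not errors of gain, and under them we guarantee only a finite number of states, which grows without bound as the disturbance decreases. States with large $n$ attract slowly and have small basins. We have not optimized the exponents or estimated $n_0$, and we report no experiment or simulation. The seven-term system \eqref{core} is the natural candidate for a first laboratory test.

\end{document}
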